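\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{setspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cs}{\C^\times}
\newcommand{\IH}{I\! H}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\la}{\lambda}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\rk}{\operatorname{rk}}

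\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\setstretch{1.2}
\noindent{\Large\bf The Orlik-Terao algebra and the intersection cohomology of Coulomb branches}\\

{\small
\begin{quote}
\noindent {\em Abstract.}
Let $G$ be a connected reductive group with simply connected derived subgroup, and let $N$ be an almost faithful
representation of $G$.  When the weights of $N$ have large enough multiplicity, we prove that the intersection
cohomology of the Coulomb branch of $(G,N)$ is the Weyl invariant part of the reduced Orlik-Terao algebra of the weights.
For arbitrary multiplicities, we prove this in an explicit range of degrees.  We deduce a closed formula for the
Betti numbers, along with a nonabelian version of the Moseley-Proudfoot-Young conjecture on configurations in $SU(2)$.
\end{quote} }

\section{Introduction}
A finite spanning collection $\cA$ of nonzero rational linear forms on a vector space determines an Orlik-Terao algebra
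$OT_\cA$, generated by the reciprocals of the forms, along with a finite dimensional quotient $M_\cA$.
Building on \cite{PW07}, Braden and Proudfoot identified $M_\cA$ with the intersection cohomology of a hypertoric
variety \cite{BP09}.  Moseley, Proudfoot, and Young conjectured that, when $\cA$ comes from a graph, $M_\cA$ is
equivariantly isomorphic to the cohomology of a space of configurations in $SU(2)$ \cite{MPY17}.  This was proved for complete
graphs by Pagaria \cite{Pag23}, and for all graphs by Crowley and Proudfoot \cite{CP}, using their joint work with
Dorpalen-Barry and Henriques \cite{CDHP}.

All of these results are abelian in nature.  Braverman, Finkelberg, and Nakajima attach a Coulomb branch $\fM(G,N)$
to any connected reductive group $G$ and representation $N$ \cite{BFN18}, and hypertoric varieties are what one gets when $G$
is a torus.  The intersection cohomology of a nonabelian Coulomb branch is understood mainly when the variety can be recognized as
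something else.  For a Dynkin quiver with a dominant weight, it is a slice in the affine Grassmannian \cite{BFN19},
and the answer is Lusztig's $q$-analogue of a weight multiplicity \cite{Lus83}; see \cite{BF10,NT17} for affine quivers.
When the weights of $N$ contain the roots of $G$, Teleman showed that it is a finite quotient of an abelian Coulomb branch
\cite[Appendix]{Tel21}.  In general it is only birational to such a quotient; the geometry of this relationship
is studied in \cite{BiF,Webs}.

Our main result (Theorem \ref{main}) says that the Orlik-Terao algebra computes the intersection cohomology even
when no such identification is available.  Here is its simplest consequence (Corollary \ref{stable}).

\begin{theorem*}
Suppose that the derived subgroup of $G$ is simply connected and that $G$ acts on $N$ with finite kernel.
Let $W$ be the Weyl group, $h$ the largest Coxeter number of a simple factor, and $\cA$ the collection of nonzero weights of $N$.
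For every $k\geq 2h-1$, there exists an isomorphism of graded vector spaces
$$\IH^*\big(\fM(G,N^{\oplus k})\big)\;\cong\; (M_\cA)^W.$$
\end{theorem*}

This yields a closed formula for the intersection Betti numbers in every Lie type (Corollary \ref{formula}).
For quivers of any shape with enough arrows, it identifies the intersection cohomology with the cohomology of a space of
colored configurations in $SU(2)$ (Corollary \ref{conf}); the spaces of \cite{MPY17} arise when there is one point of each color.
The theorem is a counterpart, for Coulomb branches, of the abelianization formula that Proudfoot conjectured for
the intersection cohomology of symplectic quotients \cite[Section 3.4]{Pro08}.

Some hypothesis on $N$ is needed.  Theorem \ref{main} applies to every $N$ and gives the isomorphism up to a degree that
can be read off from the weights and roots, and the isomorphism can fail in the next degree (Remark \ref{sharp}).
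We do not compute the intersection cohomology beyond that range.\\

Section \ref{sec:results} contains the statement of the main theorem and the proofs of its corollaries.
The theorem itself is proved in Section \ref{sec:proof}.  The Coulomb branch and the Weyl group quotient of the hypertoric variety
have different singularities, but they carry Lagrangian fibrations over the same base.  We push the two intersection
cohomology sheaves down to that base, and show that they extend across each stratum by the same truncation.

\section{Results}\label{sec:results}
We first fix notation for Orlik-Terao algebras (Section \ref{sec-ot}) and Coulomb branches (Section \ref{sec-cb}).
We then state the theorem that connects them (Section \ref{sec-main}) and apply it to graphs (Section \ref{sec-graphs}).
Intersection cohomology is taken with rational coefficients, and begins in degree zero.

\subsection{The Orlik-Terao algebra of a representation}\label{sec-ot}
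Let $G$ be a connected complex reductive group of rank $r$, with maximal torus $T$, Cartan subalgebra $\ft$,
Weyl group $W$, and set of roots $\Phi$.  Let $N$ be a finite dimensional representation of $G$, and let $\cA$ be the
multiset of nonzero weights of $N$.  We call $N$ {\bf essential} if $\cA$ spans $\ft^*$, or equivalently if $G$ acts with finite kernel.
A {\bf flat} is the intersection of $\cA$ with a linear subspace of $\ft^*$.  For a flat $F$, we write $\langle F\rangle$ for its span,
$\rk F$ for the dimension of its span, and $\ft_F\subset\ft$ for its annihilator.

Suppose that $N$ is essential.  The {\bf Orlik-Terao algebra} $OT_\cA$ is the $\Q$-algebra of rational functions on $\ft$ generated
by $\{1/\chi\mid\chi\in\cA\}$, with generators in degree two.  Let $R := \Sym\ft_\Q$, and map $R$ to $OT_\cA$ by sending
$\la\in\ft_\Q$ to $\sum_{\chi\in\cA}\chi(\la)/\chi$.  This makes $OT_\cA$ a free $R$-module of finite rank \cite[Proposition 7]{PS06}.
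The {\bf reduced Orlik-Terao algebra} is $M_\cA := OT_\cA\otimes_R\Q$, and we have an isomorphism
$OT_\cA\cong R\otimes M_\cA$ of graded representations of $W$.  In particular, the graded representation $M_\cA$ depends only on
the set of hyperplanes defined by $\cA$.

The character of $M_\cA$ can be extracted from work of Brion and Vergne and of Terao.
For $w\in W$, let $L^w$ be the lattice of flats preserved by $w$, and let $\mu_w(F)$ be the value of its M\"obius function
on the interval from $\emptyset$ to $F$.

\begin{proposition}\label{character}
For any $w\in W$, we have
$$\sum_i q^i\operatorname{tr}\big(w\mid (M_\cA)_{2i}\big) \;=\;
\sum_{F\in L^w}\mu_w(F)\,\det(-qw\mid \ft/\ft_F)\,\det(1-qw\mid\ft_F).$$
\end{proposition}

\begin{proof}
Let $A_F\subset OT_\cA$ be the span of the functions $1/(\chi_1\cdots\chi_m)$, where $\chi_1,\ldots,\chi_m\in F$ form a basis of
$\langle F\rangle$.  Differentiation defines an isomorphism
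$$\bigoplus_F\; \Sym(\ft/\ft_F)_\Q\otimes A_F\;\cong\; OT_\cA$$
by \cite[Theorem 1]{BV99} and \cite[Proposition 2.1]{Ter02}.  Multiplying by a volume form identifies $A_F\otimes\det\langle F\rangle$ with the
summand $OS_F$ of the Orlik-Solomon algebra, which is spanned by the forms $d\log\chi_1\wedge\cdots\wedge d\log\chi_m$.
For $F\neq\emptyset$, the Orlik-Solomon complex $\bigoplus_{F'\subset F}OS_{F'}$ is exact, so by induction
the trace of $w$ on $OS_F$ is $(-1)^{\rk F}\mu_w(F)$ for all $F\in L^w$.
The graded trace of $w$ on $OT_\cA$ is therefore
$$\sum_{F\in L^w}\mu_w(F)\,\frac{\det(-qw\mid \ft/\ft_F)}{\det(1-qw\mid\ft/\ft_F)},$$
and we pass to $M_\cA$ by multiplying by $\det(1-qw\mid\ft)$.
\end{proof}

\subsection{Coulomb branches}\label{sec-cb}
The {\bf Coulomb branch} $\fM = \fM(G,N)$ is the spectrum of the equivariant Borel-Moore homology, with complex coefficients,
of a certain space $\cR_{G,N}$ lying over the affine Grassmannian $\Gr_G$ \cite{BFN18}.  It comes with a map $\varpi$ to the affine space
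$B := \ft/W$.  The group $W$ acts on the Coulomb branch of the maximal torus, and we put
$$X := \fM(T,N)\qquad\text{and}\qquad Y = Y(G,N) := X/W.$$
We also write $\varpi$ for the map from $Y$ to $B$.  Let $B^\circ\subset B$ be the image of the locus where no element of $\cA\cup\Phi$ vanishes.
We will use the following facts; unless otherwise noted, the references are to \cite{BFN18}.

\begin{enumerate}
\item[(C1)] The variety $\fM$ is irreducible, normal, and affine of dimension $2r$, and it has symplectic singularities \cite{Bel23}.
The map $\varpi$ is flat.  Over $B^\circ$, it is smooth with Lagrangian fibers (Sections 5 and 6).
\item[(C2)] We have $\fM(G_1\times G_2,N_1\oplus N_2)\cong\fM(G_1,N_1)\times\fM(G_2,N_2)$ and $\fM(T,0)\cong T^\vee\times\ft$,
where $T^\vee$ is the dual torus.  Adding a trivial summand to $N$ does not change $\fM$ (Sections 3(vii) and 4).
\item[(C3)] The group $\Hom(\pi_1(G),\cs)$ acts on $\fM$, preserving the fibers of $\varpi$.  If $G'\to G$ is a finite cover, then
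$\fM(G',N)$ is the quotient of $\fM$ by a finite subgroup of this group (Sections 3(v) and 3(vii)).
\item[(C4)] There is a morphism $f:\fM\to Y$ over $B$ which is an isomorphism over $B^\circ$ (Lemmas 5.3, 5.9, and 5.10).
\item[(C5)] The group $\cs$ acts on $\fM$ and on $Y$, covering a positive power of the scaling action on $\ft/W$.  If
$\sum_{\chi\in\cA}|\chi(\la)| > \sum_{\alpha\in\Phi}|\alpha(\la)|$
for every nonzero cocharacter $\la$ of $T$, then the action contracts $\fM$ to a point.  This follows from the monopole formula (Section 2(iii)).
\item[(C6)] If $G$ is semisimple and simply connected, then $\fM(G,0)$ is the universal centralizer of the dual group, which is of adjoint type \cite{BFM05}.
It is smooth, and by a theorem of Jin it has the rational cohomology of a point \cite{Jin}.
\end{enumerate}

\begin{remark}\label{isogeny}
The derived subgroup of $G$ is simply connected if and only if $\pi_1(G)$ is torsion-free.  This property is inherited by
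Levi subgroups and by connected normal subgroups.  When it holds, the group in (C3) is connected, so it acts trivially on the intersection cohomology
of the preimage of any open subset of $B$.  These intersection cohomology groups are therefore unchanged when we replace $G$ by a finite cover.
\end{remark}

If $T$ acts faithfully on $N$, then $X$ is the affine hypertoric variety associated with $\cA$ \cite[Section 4(vii)]{BFN18}.
By Remark \ref{isogeny}, a finite kernel makes no difference to intersection cohomology.  We may thus state the theorem of Braden and Proudfoot
\cite[Theorem 2.7 and Corollary 4.5]{BP09} as follows; equivariance holds because their isomorphism is canonical.

\begin{theorem}\label{bp}
If $N$ is essential, there exists an isomorphism $\IH^*(X)\cong M_\cA$ of graded representations of $W$.
\end{theorem}

\subsection{The main theorem}\label{sec-main}
For any flat $F$, let $\Phi_F := \Phi\cap\langle F\rangle$.  We call $F$ {\bf conical} if
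\begin{equation}\label{conical}
\sum_{\chi\in F}|\chi(\la)|\;>\;\sum_{\alpha\in\Phi_F}|\alpha(\la)|
\end{equation}
for every cocharacter $\la$ of $T$ that does not lie in $\ft_F$.  Here the weights are counted with multiplicity.
In the language of physics, this says that the gauge theory transverse to $\ft_F$ is good or ugly.
We define the {\bf depth} $\rho(G,N)$ to be the smallest rank of a flat that is not conical, or $\infty$ if every flat is conical.

\begin{theorem}\label{main}
Suppose that $\pi_1(G)$ is torsion-free.  For every $N$ and every $i\leq 2\rho(G,N)-2$, there exists an isomorphism
$$\IH^i\big(\fM(G,N)\big)\;\cong\;\IH^i(X)^W.$$
In particular, if $N$ is essential and every flat is conical, then $\IH^*\big(\fM(G,N)\big)\cong (M_\cA)^W$.
\end{theorem}

The following lemma gives a simple way to check the hypothesis.

\begin{lemma}\label{flavors}
Suppose that every nonzero weight of $N$ has multiplicity at least $k$.  Let $F$ be a flat, and let $h$ be the largest Coxeter number of an irreducible component of $\Phi_F$,
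with $h=1$ if $\Phi_F$ is empty.  If $k\geq 2h-1$, then $F$ is conical.
\end{lemma}

\begin{proof}
Let $\Psi_1,\ldots,\Psi_s$ be the components of $\Phi_F$, with ranks $r_j$, Coxeter numbers $h_j$, and Weyl groups $W_j$.
The group $W_F := \prod W_j$ preserves $F$.  Since $\Psi_j\subset\langle F\rangle$, we may choose for each $j$ a $W_F$-orbit $\Omega_j\subset F$
on which $W_j$ acts nontrivially; we regard orbits as sets, without multiplicity.
For each $\alpha\in\Psi_j$, irreducibility provides a weight $\chi\in\Omega_j$ that is moved by the reflection $s_\alpha$.
Then $\chi-s_\alpha\chi$ is a nonzero integer multiple of $\alpha$, so $|\alpha(\la)|\leq|\chi(\la)|+|s_\alpha\chi(\la)|$ for all $\la$.
Averaging over $W_F$ and summing over $\alpha$, we obtain
$$\sum_{\alpha\in\Psi_j}|\alpha(\la)|\;\leq\;\frac{2|\Psi_j|}{|\Omega_j|}\sum_{\chi\in\Omega_j}|\chi(\la)|.$$
Since $r_j+1\leq h_j$, we have $|\Psi_j| = r_jh_j\leq(h-1)(r_j+1)$.  A nontrivial $W_j$-orbit has at least $r_j+1$ elements, so
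any orbit $\Omega$ satisfies
$$|\Omega|\;\geq\prod_{j\,:\,\Omega_j=\Omega}(r_j+1)\;\geq\sum_{j\,:\,\Omega_j=\Omega}(r_j+1).$$
Summing over $j$, we find that the right-hand side of \eqref{conical} is at most $(2h-2)/k$ times the left-hand side.
\end{proof}

\begin{corollary}\label{stable}
Suppose that $\pi_1(G)$ is torsion-free and $N$ is essential, and let $h$ be the largest Coxeter number of a simple factor of $G$ (or $1$ if $G$ is a torus).
For all $k\geq 2h-1$, we have $\IH^*\big(\fM(G,N^{\oplus k})\big)\cong (M_\cA)^W$.
\end{corollary}

\begin{proof}
Each $\Phi_F$ is the root system of a Levi subgroup, so its components have Coxeter number at most $h$.  Apply Lemma \ref{flavors} and Theorem \ref{main}.
\end{proof}

Combining Theorem \ref{main} with Proposition \ref{character} gives the Betti numbers.

\begin{corollary}\label{formula}
Suppose that $\pi_1(G)$ is torsion-free, $N$ is essential, and every flat is conical.  Then $\IH^*(\fM)$ vanishes in odd degree, and
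$$\sum_i q^i\dim\IH^{2i}(\fM) \;=\; \frac{1}{|W|}\sum_{w\in W}\,\sum_{F\in L^w}\mu_w(F)\,\det(-qw\mid \ft/\ft_F)\,\det(1-qw\mid\ft_F).$$
\end{corollary}

\begin{example}
Let $G = SL_n$ and $N = (\C^n)^{\oplus k}$, with $k\geq 2n-1$.  The distinct weights form a single circuit, and $S_n$ acts trivially on
$M_\cA\cong\Q[x]/\langle x^{n-1}\rangle$.  The polynomial in Corollary \ref{formula} is therefore $1+q+\cdots+q^{n-2}$.
If $G = Spin_7$ and $N$ is a sum of at least eleven copies of the spin representation, then $\cA$ defines four generic planes in $\C^3$,
and $W\cong S_4\times\{\pm 1\}$ acts on the generator of $M_\cA\cong\Q[x]/\langle x^3\rangle$ through the second factor.  We obtain $1+q^2$.
\end{example}

\begin{remark}
If all simple factors of $G$ are of type $A$, then Lemma \ref{flavors} shows that $\rho(G,N^{\oplus k})\geq k/2$.
Thus, for any $k$, the isomorphism of Corollary \ref{stable} holds in degrees at most $k-2$, no matter how large $G$ is.
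\end{remark}

\begin{remark}\label{sharp}
The range of degrees in Theorem \ref{main} cannot be enlarged in general.  For $G=GL_2$ and $N=\C^2$, the depth is $2$ and $M_\cA=\Q$.
By \cite{BFN19}, $\fM$ is the variety of polynomials $a,b,c,d\in\C[z]$ with $ad-bc=z$, where $a$ is monic of degree two and $b$ and $c$
have degree at most one.  The coefficients of $z$ in $b$ and $c$ exhibit $\fM$ as a bundle of affine planes over $\C^2\smallsetminus\{0\}$,
so $\IH^3(\fM)\neq 0$.

It is also not enough for $\fM$ itself to be a cone.  For $G = GL_1\times GL_2$ and $N = \Hom(\C,\C^2)\oplus(\C^2)^{\oplus 3}$,
the Coulomb branch is the nilpotent cone of $\mathfrak{sl}_3$, whose intersection cohomology is $\Q$, whereas $(M_\cA)^W$ has a class in degree four.
\end{remark}

\begin{remark}
If $\pi_1(G)$ has torsion, we may apply Theorem \ref{main} to a finite cover of $G$.  By (C3), it then computes the part of $\IH^*(\fM)$ that is
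fixed by $\Hom(\pi_1(G),\cs)$.
\end{remark}

\subsection{Colored configuration spaces}\label{sec-graphs}
Let $\Gamma$ be a simple connected graph with vertex set $I$ and at least one edge, and orient its edges arbitrarily.
Let $d\in\Z_{>0}^I$ be a vector whose entries have no common factor.  Put
$$G_d := \Big(\prod_{i\in I}GL_{d_i}\Big)\Big/\,\cs\qquad\text{and}\qquad N_d := \bigoplus_{i\to j}\Hom(\C^{d_i},\C^{d_j}).$$
Let $\Conf_d(\Gamma)$ be the space of tuples $(E_i)_{i\in I}$, where $E_i$ is a multiset of $d_i$ points in $SU(2)$, and
$E_i$ is disjoint from $E_j$ whenever $i$ is adjacent to $j$.  The group $SU(2)$ acts on this space by left translation.

\begin{corollary}\label{conf}
If $k\geq 2d_i-1$ for all $i$, there exists an isomorphism of graded vector spaces
$$\IH^*\big(\fM(G_d,N_d^{\oplus k})\big)\;\cong\; H^*\big(\Conf_d(\Gamma)/SU(2);\,\Q\big).$$
\end{corollary}

\begin{proof}
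The group $\pi_1(G_d)\cong\Z^I/\Z d$ is torsion-free, and $W = \prod S_{d_i}$.
Let $\Gamma'$ be the graph with $d_i$ vertices lying over each $i\in I$, in which two vertices are adjacent if and only if their images are.
Then $\Gamma'$ is connected, and $\cA$ defines its graphical arrangement.  Let $C$ be the space of maps from the vertices of $\Gamma'$ to $SU(2)$
that separate adjacent vertices.  The theorem of Crowley and Proudfoot \cite[Corollary 1.11]{CP}, conjectured in \cite{MPY17},
states that $M_\cA\cong H^*(C/SU(2);\Q)$ as graded representations of $\operatorname{Aut}(\Gamma')$.
Since $C/W = \Conf_d(\Gamma)$, the result follows from Corollary \ref{stable} by taking $W$-invariants.
\end{proof}

\section{Computing \boldmath{$\IH^*(\fM)$} via the integrable system}\label{sec:proof}
This section is devoted to the proof of Theorem \ref{main}.  If $V$ is a variety over $B$ and $U\subset B$ is open in the classical topology,
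we write $V_U$ for the preimage of $U$, and we write $V^*$ for the preimage of $B\smallsetminus\{0\}$.
We normalize the sheaf $IC_V$ so that it restricts to $\Q$ on the smooth locus.  Note that $\IH^*(Y_U)\cong\IH^*(X_U)^W$.

\subsection{Removing fibers}
By (C1) and \cite[Theorem 2.3]{Kal06}, $\fM$ is a finite union of symplectic leaves.  Hamiltonian flows act locally transitively on each leaf,
so $IC_\fM$ is constructible with respect to the leaves.

\begin{lemma}\label{isotropic}
For any leaf $S$ and any $b\in B$, we have $\dim\big(S\cap\varpi^{-1}(b)\big)\leq\frac12\dim S$.
\end{lemma}

\begin{proof}
Let $\omega$ be the symplectic form on the smooth locus of $\fM$.  Symplectic singularities are klt, so by \cite[Theorem 5.2]{Keb13}
we may pull $\omega$ back along any morphism from a smooth variety to $\fM$.  This operation is functorial, and it agrees with the usual one over the smooth locus.

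We first check that the pullback $\omega_S$ to $S$ is nondegenerate (compare \cite[Section 2]{Kal06}).  The Hamiltonian vector field $\xi$ of a function $u$
lifts to the functorial resolution of $\fM$ \cite[Corollary 4.7]{GKK10}, where it still satisfies $\iota_\xi\omega = du$, and it is tangent to the preimage of $S$.
Restricting to the smooth locus of a component of this preimage that dominates $S$, we see that $\iota_\xi\omega_S = du|_S$.
Since this holds for all $u$, the form $\omega_S$ is nondegenerate.

It now suffices to show that each component $Z$ of $S\cap\varpi^{-1}(b)$ is isotropic at a general point.
Choose a line in $B$ that passes through $b$ and meets $B^\circ$, and let $g$ be a coordinate on it that vanishes at $b$.
Let $D$ be a component of the preimage of this line that contains $Z$.  By flatness, $D$ dominates the line.
Choose a resolution $\tilde D\to D$ on which the divisor of $g$ has smooth components, and let $\eta$ be the pullback of $\omega$ to $\tilde D$.
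The fibers over $B^\circ$ are Lagrangian, so $\eta\wedge dg/g=0$.  Taking residues, we find that $\eta$ restricts to zero on every component of the divisor of $g$.
One of these components contains a smooth locally closed subvariety $Z'$ that maps dominantly to $Z$.
By functoriality, $\omega_S$ pulls back to zero on $Z'$, and the claim follows from generic smoothness.
\end{proof}

\begin{lemma}\label{restriction}
Let $Z\subset B$ be a closed subvariety of codimension at least $c$, and let $V$ be either $\fM$ or $Y$.  The restriction
$\IH^i(V)\to\IH^i(V_{B\smallsetminus Z})$ is an isomorphism for $i\leq 2c-2$ and an injection for $i=2c-1$.
\end{lemma}

\begin{proof}
Let $\iota:S\to\fM$ be the inclusion of a leaf of dimension $2s$.  The cohomology sheaves of $\iota^!IC_\fM$ are local systems,
and they vanish in degrees less than $2r-2s$.  By Lemma \ref{isotropic}, $S\cap\varpi^{-1}(Z)$ has codimension at least $s-(r-c)$ in $S$.
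The cohomology of $\iota^!IC_\fM$ with supports in $S\cap\varpi^{-1}(Z)$ therefore vanishes in degrees less than
$$(2r-2s)+2(s-r+c) = 2c.$$
Filtering by leaves, we conclude that the same is true of the cohomology of $IC_\fM$ with supports in $\varpi^{-1}(Z)$.
This proves the statement for $\fM$.  For $Y$, apply it to $X$ and take $W$-invariants.
\end{proof}

The next lemma will be used to control the one degree in which Lemma \ref{restriction} only gives an injection.
Weights refer to Saito's mixed Hodge structure on intersection cohomology \cite{Sai90}.

\begin{lemma}\label{even}
If $N$ is essential, then all weights of $\IH^*(Y^*)$ are even.
\end{lemma}

\begin{proof}
It suffices to prove this for $X^*$, and by Remark \ref{isogeny} we may assume that $T$ acts faithfully.
Embed $\ft$ in $\C^\cA$ using the weights.  Then $X$ is the categorical quotient of
$$\big\{(x,y)\in\C^\cA\times\C^\cA\;\big|\;(x_\chi y_\chi)_{\chi\in\cA}\in\ft\big\}$$
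by a subtorus of $(\cs)^\cA$, and the map to $\ft$ is the evident one.  A generic GIT quotient $\tilde X$ is an orbifold with a projective
birational map to $X$; see \cite{Pro08}.  By the decomposition theorem, $\IH^*(X^*)$ is a summand of $H^*(\tilde X^*)$.

Stratify $\tilde X^*$ according to which coordinates vanish.  Stability depends only on this information, and each stratum
is the product of a torus with the complement of a hyperplane arrangement in some $\ft_F$.  The compactly supported cohomology of each stratum
has even weights, so the same is true of $H^*_c(\tilde X^*)$, and by Poincar\'e duality of $H^*(\tilde X^*)$.
\end{proof}

\subsection{Local structure}\label{sec-local}
From now on, we assume that $\pi_1(G)$ is torsion-free.  Fix $t\in\ft$, and let $\cA_t$ and $\Phi_t$ consist of the elements of $\cA$ and $\Phi$ that vanish at $t$.
Let $G_t$ be the centralizer of $t$, a Levi subgroup with Weyl group $W_t$, and let $N_t\subset N$ be the kernel of $t$.
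The following lemma is a form of the localization argument in \cite[Section 5]{BFN18}; see also \cite{Webs}.

\begin{lemma}\label{localization}
Let $U$ be a sufficiently small neighborhood of $t$ in $\ft/W_t$, which we identify with its image in $B$.  There exist isomorphisms
$$\fM(G,N)_U\cong\fM(G_t,N_t)_U\qquad\text{and}\qquad Y(G,N)_U\cong Y(G_t,N_t)_U$$
of analytic spaces over $U$.
\end{lemma}

\begin{proof}
The coordinate ring of $\fM(G,N)\times_B\ft$ is the $T$-equivariant Borel-Moore homology of $\cR_{G,N}$ \cite[Lemma 5.3]{BFN18}.
The part of $\cR_{G,N}$ lying over $\Gr_{G_t}$ is $\cR_{G_t,N}$, and pushing forward gives a $W_t$-equivariant map
$$H^T_*(\cR_{G_t,N})\to H^T_*(\cR_{G,N}).$$
It is a ring homomorphism, because both sides are torsion-free over $\C[\ft]$, and the pushforwards from $H_*^T(\cR_{T,N})$ to both sides are ring
homomorphisms that are generically isomorphisms \cite[Lemma 5.9]{BFN18}.  For $s$ close to $t$, the fixed locus of $s$ in $\Gr_G$ is contained in $\Gr_{G_t}$,
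so our map is an isomorphism near $t$ by the localization theorem.  Taking $W_t$-invariants gives $\fM(G,N)_U\cong\fM(G_t,N)_U$.

Since $N_t$ is a summand of $N$ as a representation of $G_t$, pulling back along a zero section gives a ring homomorphism
$\C[\fM(G_t,N)]\to\C[\fM(G_t,N_t)]$ \cite[Remark 5.14]{BFN18}.  It respects the filtrations by Schubert varieties in $\Gr_{G_t}$, and on each graded piece it is
multiplication by an Euler class, which is a product of weights of $N/N_t$.  None of these weights vanishes at $t$, so this map is also an isomorphism
near $t$.  The same construction for $T$ gives a $W_t$-equivariant isomorphism between $\fM(T,N)$ and $\fM(T,N_t)$ near $t$, which proves the statement about $Y$.
\end{proof}

Let $\fz\subset\ft$ be the annihilator of $\cA_t\cup\Phi_t$.  We define the {\bf rank} of $t$, or of its image in $B$, to be the codimension of $\fz$.
The torus $Z$ with Lie algebra $\fz$ is central in $G_t$, and it acts trivially on $N_t$.  Let $K$ be the product of those simple factors of $G_t$
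that act trivially on $N_t$.  Let $H$ be generated by the other simple factors, along with a subtorus complementary to $Z$ in the connected center of $G_t$.
Then $Z\times K\times H\to G_t$ is a finite cover, $K$ is simply connected, and $\pi_1(H)$ is torsion-free.
Moreover, $N_t$ is an essential representation of $H$, and the roots of $H$ are the elements of $\Phi_F$ for the flat $F=\cA_t$.

Let $V$ stand for either $\fM$ or $Y$.  We define the {\bf slice}
$$V_t := V(K,0)\times V(H,N_t).$$
It is a variety over $\ft'/W_t$, where $\ft'\subset\ft$ is the Cartan subalgebra of $K\times H$.  We have $\ft = \fz\oplus\ft'$ and $t\in\fz$.
Let $U\subset B$ be the image of the product of a small ball around $t$ in $\fz$ with a small $W_t$-invariant ball around $0$ in $\ft'$,
and let $U'\subset U$ be obtained by puncturing the second ball.

\begin{lemma}\label{stalks}
There exist isomorphisms of graded vector spaces
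$$\IH^*(V_U)\cong H^*(Z^\vee)\otimes\IH^*(V_t)\qquad\text{and}\qquad \IH^*(V_{U'})\cong H^*(Z^\vee)\otimes\IH^*(V_t^*),$$
compatible with the restriction maps.
\end{lemma}

\begin{proof}
By Lemma \ref{localization}, we may replace $(G,N)$ with $(G_t,N_t)$.  We may then replace $G_t$ with $Z\times K\times H$ by Remark \ref{isogeny};
when $V=Y$, we apply that remark to the maximal torus and take $W_t$-invariants.  By (C2), our variety is now $Z^\vee\times\fz\times V_t$.
By (C5), the pushforward of $IC_{V_t}$ to $\ft'/W_t$ is equivariant for scaling, so its cohomology on a ball (respectively punctured ball) agrees with
its cohomology on the whole space (respectively the complement of the origin).  The lemma follows from the K\"unneth formula.
\end{proof}

\subsection{The comparison map}
Intersection cohomology is not functorial, but the map $f$ of (C4) still induces a noncanonical pullback.  Such maps were introduced in
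\cite{BBFGK95}, and we follow the construction of Weber \cite{Web99}.  Choose projective resolutions $\sigma:\tilde Y\to Y$ and $\tau:\tilde\fM\to\fM$ that are
isomorphisms over $B^\circ$, such that $f$ lifts to a map $\tilde\fM\to\tilde Y$.  By the decomposition theorem for Hodge modules \cite{Sai90},
$IC_Y$ is a summand of $R\sigma_*\Q$ and $IC_\fM$ is a summand of $R\tau_*\Q$.  Pushing the composition
$$IC_Y\to R\sigma_*\Q\to Rf_*R\tau_*\Q\to Rf_*IC_\fM$$
forward to $B$, we obtain a morphism
$$\varphi:R\varpi_*IC_Y\to R\varpi_*IC_\fM$$
in the derived category of mixed Hodge modules, which is an isomorphism over $B^\circ$.  We fix one such morphism for each pair $(G,N)$.

\begin{proposition}\label{comparison}
The morphism $\varphi$ is an isomorphism on the stalk at every point whose rank is less than $\rho(G,N)$.
\end{proposition}

\begin{proof}
We proceed by induction on the rank $m$, for all pairs $(G,N)$ at once.  The points of rank zero are those of $B^\circ$.
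Let $t$ have rank $m$ with $1\leq m<\rho(G,N)$, and adopt the notation of Section \ref{sec-local}.
We claim that
\begin{equation}\label{vanishing}
\IH^i(\fM_t) = \IH^i(Y_t) = 0\qquad\text{for all $i\geq 2m-1$.}
\end{equation}

By (C6), we have $\IH^*(\fM(K,0))=\Q$.  We also have $\IH^*(Y(K,0))=\Q$, since the Weyl group of a semisimple group has no invariants of positive degree
in the exterior algebra of its reflection representation.  Thus $\IH^*(V_t)\cong\IH^*(V(H,N_t))$ in both cases.
Let $m'\leq m$ be the rank of $H$.  If $m'=0$, then \eqref{vanishing} is clear, so assume that $m'>0$.
The flat $\cA_t$ has rank $m'<\rho(G,N)$, and is therefore conical.  By (C5), applied to $H$ and to its maximal torus, $V(H,N_t)$ is a cone of dimension $2m'$.
Its intersection cohomology is the stalk of its intersection cohomology sheaf at the vertex, which vanishes in degrees $i\geq 2m'$.

This proves \eqref{vanishing} unless $m'=m$ and $i=2m-1$.  In that case, $K$ is trivial and $V_t = V(H,N_t)$.
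The group $\IH^{2m-1}(Y_t)$ vanishes by Theorem \ref{bp}.  The group $\IH^{2m-1}(\fM_t)$ is pure of weight $2m-1$:
its weights are at most $2m-1$ because it is a stalk, and at least $2m-1$ because it is a global cohomology group.
By Lemma \ref{restriction}, it embeds in $\IH^{2m-1}(\fM_t^*)$.
The flats of $(H,N_t)$ are the flats of $\cA$ contained in $\cA_t$, all of which are conical, and every nonzero point of $\ft'$ has rank less than $m$ for this pair.
The inductive hypothesis, applied to $(H,N_t)$, therefore gives an isomorphism of mixed Hodge structures
$$\IH^{2m-1}(\fM_t^*)\cong\IH^{2m-1}(Y_t^*).$$
By Lemma \ref{even}, the right-hand side has only even weights.  Hence $\IH^{2m-1}(\fM_t)=0$, and \eqref{vanishing} is proved.

Combining \eqref{vanishing} with Lemma \ref{restriction} for the group $K\times H$, we see that restriction defines an isomorphism
\begin{equation}\label{truncation}
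\IH^*(V_t)\;\cong\bigoplus_{i\leq 2m-2}\IH^i(V_t^*)
\end{equation}
for both $V=\fM$ and $V=Y$.  Now consider the commutative square
$$\begin{array}{ccc}
\IH^*(Y_U) & \overset{\varphi}{\longrightarrow} & \IH^*(\fM_U)\\
\big\downarrow & & \big\downarrow\\
\IH^*(Y_{U'}) & \overset{\varphi}{\longrightarrow} & \IH^*(\fM_{U'}).
\end{array}$$
Every point of $U'$ has rank less than $m$, so the bottom map is an isomorphism by induction.
By Lemma \ref{stalks}, it follows that $\IH^*(Y_t^*)$ and $\IH^*(\fM_t^*)$ have the same Poincar\'e polynomial.
By \eqref{truncation}, so do $\IH^*(Y_t)$ and $\IH^*(\fM_t)$, and therefore the two spaces in the top row have the same finite dimension.
The left vertical map is injective by Lemma \ref{stalks} and \eqref{truncation}.  Thus the top map is injective, hence an isomorphism.
The sets $U$ form a basis of neighborhoods of $t$, so this completes the induction.
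\end{proof}

\noindent{\bf Proof of Theorem \ref{main}:}
Let $\rho = \rho(G,N)$, and let $B'\subset B$ be the set of points of rank less than $\rho$.  Its complement is a closed subvariety
of codimension at least $\rho$, and is empty if $\rho=\infty$.  For $i\leq 2\rho-2$, we have
$$\IH^i(\fM)\;\cong\;\IH^i(\fM_{B'})\;\cong\;\IH^i(Y_{B'})\;\cong\;\IH^i(Y)\;\cong\;\IH^i(X)^W.$$
The first and third isomorphisms come from Lemma \ref{restriction}, and the second from Proposition \ref{comparison}.
The last assertion of the theorem follows from Theorem \ref{bp}.\qed

\begin{thebibliography}{BBFGK95}

\bibitem[BBFGK95]{BBFGK95}
Gottfried Barthel, Jean-Paul Brasselet, Karl-Heinz Fieseler, Ofer Gabber, and Ludger Kaup,
\emph{Rel\`evement de cycles alg\'ebriques et homomorphismes associ\'es en homologie d'intersection},
Ann. of Math. (2) \textbf{141} (1995), 147--179.

\bibitem[Bel23]{Bel23}
Gwyn Bellamy, \emph{Coulomb branches have symplectic singularities}, Lett. Math. Phys. \textbf{113} (2023).

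\bibitem[BF10]{BF10}
Alexander Braverman and Michael Finkelberg, \emph{Pursuing the double affine Grassmannian, I: Transversal slices via instantons on $A_k$-singularities},
Duke Math. J. \textbf{152} (2010), 175--206.

\bibitem[BFM05]{BFM05}
Roman Bezrukavnikov, Michael Finkelberg, and Ivan Mirkovi\'c,
\emph{Equivariant homology and $K$-theory of affine Grassmannians and Toda lattices}, Compos. Math. \textbf{141} (2005), 746--768.

\bibitem[BFN18]{BFN18}
Alexander Braverman, Michael Finkelberg, and Hiraku Nakajima,
\emph{Towards a mathematical definition of Coulomb branches of 3-dimensional $\mathcal{N}=4$ gauge theories, II},
Adv. Theor. Math. Phys. \textbf{22} (2018), 1071--1147.

\bibitem[BFN19]{BFN19}
Alexander Braverman, Michael Finkelberg, and Hiraku Nakajima,
\emph{Coulomb branches of 3d $\mathcal{N}=4$ quiver gauge theories and slices in the affine Grassmannian},
Adv. Theor. Math. Phys. \textbf{23} (2019), 75--166.

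\bibitem[BiF]{BiF}
Roger Bielawski and Lorenzo Foscolo, \emph{Hypertoric varieties, $W$-Hilbert schemes, and Coulomb branches}, \textsf{arXiv:2304.08125}.

\bibitem[BP09]{BP09}
Tom Braden and Nicholas Proudfoot, \emph{The hypertoric intersection cohomology ring}, Invent. Math. \textbf{177} (2009), 337--379.

\bibitem[BV99]{BV99}
Michel Brion and Mich\`ele Vergne, \emph{Arrangement of hyperplanes, I: Rational functions and Jeffrey-Kirwan residue},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{32} (1999), 715--741.

\bibitem[CDHP]{CDHP}
Colin Crowley, Galen Dorpalen-Barry, Andr\'e Henriques, and Nicholas Proudfoot,
\emph{The geometry of zonotopal algebras I: cohomology of graphical configuration spaces}, \textsf{arXiv:2502.12768}.

\bibitem[CP]{CP}
Colin Crowley and Nicholas Proudfoot, \emph{The geometry of zonotopal algebras II: Orlik-Terao algebras and Schubert varieties},
\textsf{arXiv:2505.05324}.

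\bibitem[GKK10]{GKK10}
Daniel Greb, Stefan Kebekus, and S\'andor Kov\'acs,
\emph{Extension theorems for differential forms and Bogomolov-Sommese vanishing on log canonical varieties},
Compos. Math. \textbf{146} (2010), 193--219.

\bibitem[Jin]{Jin}
Xin Jin, \emph{Cohomology of the universal centralizers I: the adjoint group case}, \textsf{arXiv:2411.09041}.

\bibitem[Kal06]{Kal06}
Dmitry Kaledin, \emph{Symplectic singularities from the Poisson point of view}, J. Reine Angew. Math. \textbf{600} (2006), 135--156.

\bibitem[Keb13]{Keb13}
Stefan Kebekus, \emph{Pull-back morphisms for reflexive differential forms}, Adv. Math. \textbf{245} (2013), 78--112.

\bibitem[Lus83]{Lus83}
George Lusztig, \emph{Singularities, character formulas, and a $q$-analog of weight multiplicities}, Ast\'erisque \textbf{101--102} (1983), 208--229.

\bibitem[MPY17]{MPY17}
Daniel Moseley, Nicholas Proudfoot, and Ben Young, \emph{The Orlik-Terao algebra and the cohomology of configuration space},
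Exp. Math. \textbf{26} (2017), 373--380.

\bibitem[NT17]{NT17}
Hiraku Nakajima and Yuuya Takayama, \emph{Cherkis bow varieties and Coulomb branches of quiver gauge theories of affine type $A$},
Selecta Math. (N.S.) \textbf{23} (2017), 2553--2633.

\bibitem[Pag23]{Pag23}
Roberto Pagaria, \emph{The Frobenius characteristic of the Orlik-Terao algebra of type A}, Int. Math. Res. Not. IMRN (2023).

\bibitem[Pro08]{Pro08}
Nicholas Proudfoot, \emph{A survey of hypertoric geometry and topology}, Toric Topology, Contemp. Math., vol. 460,
Amer. Math. Soc., Providence, RI, 2008, pp.~323--338.

\bibitem[PS06]{PS06}
Nicholas Proudfoot and David Speyer, \emph{A broken circuit ring}, Beitr\"age Algebra Geom. \textbf{47} (2006), 161--166.

\bibitem[PW07]{PW07}
Nicholas Proudfoot and Ben Webster, \emph{Intersection cohomology of hypertoric varieties}, J. Algebraic Geom. \textbf{16} (2007), 39--63.

\bibitem[Sai90]{Sai90}
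Morihiko Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 221--333.

\bibitem[Tel21]{Tel21}
Constantin Teleman, \emph{The r\^ole of Coulomb branches in 2D gauge theory}, J. Eur. Math. Soc. \textbf{23} (2021), 3497--3520.

\bibitem[Ter02]{Ter02}
Hiroaki Terao, \emph{Algebras generated by reciprocals of linear forms}, J. Algebra \textbf{250} (2002), 549--558.

\bibitem[Web99]{Web99}
Andrzej Weber, \emph{A morphism of intersection homology induced by an algebraic map}, Proc. Amer. Math. Soc. \textbf{127} (1999), 3513--3516.

\bibitem[Webs]{Webs}
Ben Webster, \emph{On the geometry of Coulomb branches}, \textsf{arXiv:2607.15177}.

\end{thebibliography}

\end{document}
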